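# Admissible filtrations with arbitrary Hodge–Tate weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** When the Hodge–Tate weights are distinct, Hu proved that the Newton–Hodge inequalities decide whether a Weil–Deligne representation comes from a de Rham representation with those weights. This fails when weights repeat. We solve the existence problem for all weights and all monodromy operators. The answer takes two forms: a finite list of linear inequalities refining Emerton's condition on Jacquet modules, and a single inequality involving Kazhdan–Lusztig polynomials and volumes of polytopes. We also determine when Frobenius can be taken semisimple.

**Contents.** 1. Introduction. 2. Reminders and notation. 3. Proof of (ii)⇔(iv\*). 4. Proof of (ii)⇔(iii\*).

## 1. Introduction

Let $L/\mathbb Q_p$ have finite degree $m$, and let $L'/L$ be a finite Galois extension. Let $K/\mathbb Q_p$ be a finite extension which receives all the embeddings $\sigma$ of $L$, and those of the maximal unramified subfield of $L'$. As in [BS] and [Hu], WD denotes the equivalence from $(\varphi,N,\mathrm{Gal}(L'/L))$-modules with coefficients in $K$ to Weil–Deligne representations of $L$ which become unramified over $L'$. Our data are:

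- such a representation $(r,N,V)$, of dimension $n\ge2$, with $r$ a sum of absolutely irreducible representations;
- for each $\sigma$, integers $i_{1,\sigma}\le\dots\le i_{n,\sigma}$, **not necessarily distinct**.

We study the Galois side of the Breuil–Schneider conjecture, keeping the numbering of [Hu].

**(ii)** There is a module $D$ with $\mathrm{WD}(D)^{\rm ss}\simeq(r,N,V)$, and an admissible $\mathrm{Gal}(L'/L)$-stable filtration on $D_{L'}$ whose jumps at $\sigma$, counted with multiplicity, are the $i_{j,\sigma}$.

Here ss denotes Frobenius semisimplification. By [CF], (ii) asserts the existence of a de Rham representation with these invariants.

For a subrepresentation $V'$, put $t(V')=\mathrm{val}_L\det(r(\Phi)|V')$, where $\Phi$ is a geometric Frobenius. Condition (ii) implies
$$\sum_\sigma\sum_{j=1}^n i_{j,\sigma}=t(V),\tag{1}$$
which we assume throughout. It also implies the Newton–Hodge inequalities:

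**(iii)** $\sum_\sigma\sum_{j\le\dim V'}i_{j,\sigma}\le t(V')$ for every subrepresentation $V'$ of $(r,N,V)$.

The following is known about the converse.

- Fontaine and Rapoport [FR] proved its analogue for isocrystals over an algebraically closed residue field.
- Breuil and Schneider treated unramified $r$ with $N=0$, and indecomposable $(r,N)$ with distinct weights [BS, Propositions 3.2 and 5.3].
- Hu [Hu] proved (ii)⇔(iii) for every $(r,N)$ when the weights are distinct. He also showed that these are equivalent to Emerton's condition (iv), and hence follow from the existence (i) of an invariant norm.

Later work such as [Sor], [CEG+] and [Py] concerns (ii)⇒(i), again for distinct weights.

We remove the hypothesis on the weights. In §2 we attach to $(r,N)$ a permutation $w$ and an Iwahori-spherical standard representation $\Pi$ with Langlands quotient $\Pi^{\rm unit}$. Using also the weights, we define explicit polytopes $\Delta_x$ of Gelfand–Tsetlin patterns for $x\le w$. Let $P_{x,w}$ be the Kazhdan–Lusztig polynomials.

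**Theorem 1.1.** *For arbitrary $(r,N,V)$ and arbitrary weights satisfying (1), condition (ii) is equivalent to each of the following.*

**(iii\*)** $\displaystyle\sum_{x\le w}(-1)^{\ell(w)-\ell(x)}P_{x,w}(1)\,\mathrm{vol}(\Delta_x)>0$.

**(iv\*)** *The representation $\Pi^{\rm unit}$ satisfies the refined Emerton condition (Definition 2.3).*

*Moreover, one can achieve $\mathrm{WD}(D)\simeq(r,N,V)$ in (ii) if and only if $\Pi$ satisfies the refined Emerton condition.*

**Remark 1.2.** Emerton's condition uses the eigenvalues of the torus on a Jacquet module. The refined condition also uses the nilpotent part of this action. It is a finite list of linear inequalities.

The additional inequalities cannot be avoided: (iii) does not imply (ii) for $n=4$, and (ii) contains Horn's eigenvalue problem (Examples 2.5). Condition (i) is defined only for distinct weights, and we prove nothing new about it.

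The plan is as follows. In §2 we translate (ii) into the semistability of a generic triple $(N,u,F)$, where $u$ is the logarithm of the unipotent part of Frobenius and $F$ is a tuple of flags. The difficulty is to control the subspaces stable under both $N$ and $u$. By lengthening the Jordan blocks of $N$, we turn $u$ into a conormal vector to an orbit.

In §3 we show that the intersection complex of this orbit detects semistability, even if its singular support is reducible. Its multiplicity spaces give (iv\*), and in §4 its stalks give (iii\*).

We borrow several ideas. The link between semistable filtrations and Schubert calculus is due to Totaro and Klyachko [To], [Kl], and flags are encoded by quivers as in [DW]. The counting in §3.2 follows Baumann–Kamnitzer–Tingley [BKT]. In finite and affine type, comparisons close to Proposition 3.2 appear in [TW]. The sum in (iii\*) has the shape of a Kazhdan–Lusztig immanant [RS]. The degeneration in §4.3 is modelled on that of the Steinberg variety [CG, §3.4].

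## 2. Reminders and notation

### 2.1. General notation

Let $q$ be the residue cardinality of $L$, and let $\tau(1)$ be the twist of $\tau$ by the unramified character $\Phi\mapsto q$. Index the distinct constituents $\tau_c$ of $r$ by integers, in such a way that $\tau_{c'}\simeq\tau_c(1)$ exactly when $c'=c+1$. Put $n_c=\dim\tau_c$ and $t_c=t(\tau_c)$.

Then $V=\bigoplus\tau_c\otimes W_c$, and $N$ is an endomorphism of degree $-1$ of $W=\bigoplus W_c$. The pair $(W,N)$ is a sum of $s$ *segments* $[a,b]$, that is, Jordan blocks in degrees $a,\dots,b$.

Sort the endpoints as $a_1\le\dots\le a_s$ and $b_1\le\dots\le b_s$. Call $x\in S_s$ *allowed* if $a_j\le b_{x(j)}$ for all $j$, and then put
$$\mathfrak m_x=\bigoplus_j[a_j,b_{x(j)}].$$
We let $w$ be the shortest permutation with $(W,N)\simeq\mathfrak m_w$. If $j<j'$ and the corresponding segments have the same left endpoint or the same right endpoint, then $w(j)<w(j')$.

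### 2.2. Semistability

Fix an isomorphism $\overline K\simeq\mathbb C$ and extend scalars. Put $G=\prod\mathrm{GL}(W_c)$. Let $\mathfrak E$ be the space of all pairs $(N,u)$ of endomorphisms of $W$ of degrees $-1$ and $0$. Let $\mathfrak F$ be the variety of tuples of full flags $V=F^1_\sigma\supset\dots\supset F^n_\sigma\supset0$.

A *subobject* of $(N,u)$ is a graded subspace $W'$ stable under both operators. If its dimension vector is $e$, then $V'=\bigoplus\tau_c\otimes W'_c$ has dimension $k=\sum n_ce_c$.

For a partition $\lambda$ with at most $k$ parts, each at most $n-k$, put
$$J(\lambda)=\{a+\lambda_{k+1-a}:1\le a\le k\},\qquad d_j(\lambda)=\#\{j'\in J(\lambda):j'\ge j\}.$$
The Schubert variety $\Omega_\lambda(F)\subset\mathrm{Gr}(k,V)$ is defined by $\dim V'\cap F^j\ge d_j(\lambda)$ for all $j$. Its class is the Schur polynomial $s_\lambda$ in the Chern roots of the dual tautological bundle. For a tuple $\lambda=(\lambda_\sigma)$, set
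$$\theta(e,\lambda)=\sum_\sigma\sum_{j\in J(\lambda_\sigma)}i_{j,\sigma}-\sum_ce_ct_c .$$

Call $(N,u,F)$ *semistable* if $\theta(e,\lambda)\le0$ whenever some subobject of dimension $e$ has $V'\in\bigcap_\sigma\Omega_{\lambda_\sigma}(F_\sigma)$. This is an open condition, since Grassmannians are proper.

**Lemma 2.1.** *Condition (ii) holds if and only if $(N,u,F)$ is semistable for some $F$ and some nilpotent $u$ commuting with $N$. One can achieve $\mathrm{WD}(D)\simeq(r,N,V)$ if and only if one can take $u=0$.*

*Proof.* By [De, §8.5], the representations with semisimplification $(r,N)$ are obtained by multiplying $r(\Phi)$ by $\exp u$, with $u\in\mathrm{End}(W,N)$ nilpotent. Their subrepresentations are the subobjects of $(N,u)$.

Let $D$ be the corresponding module. By Galois descent, a stable filtration on $D_{L'}$ is a filtration on each of the $n$-dimensional $K$-spaces $D_\sigma=D_{L',\sigma}^{\mathrm{Gal}(L'/L)}$. Over $\overline K$, an extension of $\sigma$ to $L'$ and a power of $\varphi$ identify $D_\sigma$ with $V$, compatibly with subobjects.

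Refine the filtrations to full flags. For a subobject in Schubert position $\lambda$, we have $t_H-t_N=[K:L]\,\theta(e,\lambda)$. Admissibility can be tested on these subobjects [Hu, §2.2]. It is unaffected by enlarging $K$, by uniqueness of the maximal destabilizing subobject.

Finally, $K$-points are dense in the nilpotent cone of the split algebra $\mathrm{End}(W,N)$, and in the flag varieties of the $D_\sigma$. By openness, a solution over $\overline K$ gives one over $K$. ∎

This nilpotent cone is irreducible, and its codimension in $\mathrm{End}(W,N)$ is the number of segments. Hence, on any graded space,
$$\dim\{(N,u): Nu=uN,\ u\text{ nilpotent},\ N\text{ of a given type with }s'\text{ segments}\}=\dim G-s'.\tag{2}$$

### 2.3. Lengthening the segments

Put
$$\tilde a_j=2sa_j-s+j,\qquad \tilde b_j=2sb_j+j-1,\qquad \tilde{\mathfrak m}_x=\bigoplus_j[\tilde a_j,\tilde b_{x(j)}].$$
Both sequences are strictly increasing, and the $2s$ integers $\tilde a_j-1,\ \tilde b_j$ are distinct.

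For allowed $x$, the $\tilde{\mathfrak m}_x$ have the same underlying graded space $\tilde W$, of dimension $\tilde n$ say. We call the degrees $2sc$ *marked* and identify $\tilde W_{2sc}=W_c$. Write $\prod\mathrm{GL}(\tilde W_h)=G\times G_0$.

Let $E$ be the space of endomorphisms $A$ of $\tilde W$ of degree $-1$. Let $O_x\subset E$ be the orbit of type $\tilde{\mathfrak m}_x$. The $O_x$ are exactly the orbits in the open set $E^\circ$ where every component of $A$ has maximal rank.

By [Hd, Theorem 1.1], the allowed permutations form a lower Bruhat ideal, and the closure order on the $O_x$ is the Bruhat order. Moreover, the stalk of $\mathrm{IC}_w=\mathrm{IC}(\overline O_w)$ along $O_x$ has Poincaré polynomial $P_{x,w}$.

The conormal bundle $T^*_{O_x}E$ consists of the pairs $(A,B)$ with $A\in O_x$, with $B$ of degree $1$, and with $AB=BA$. Define
$$\psi(A,B)=(A^{2s},AB)|_W\in\mathfrak E.$$

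**Lemma 2.2.**

(a) *For $(A,B)\in T^*_{O_x}E$, the subobjects of $\psi(A,B)$ are the marked parts of the graded subspaces stable under $A$ and $B$.*

(b) *The set $\psi(T^*_{O_w}E)$ consists of all commuting pairs $(N,u)$ with $N$ of type $\mathfrak m_w$ and $u$ nilpotent. For a generic such pair, $u$ is regular nilpotent on each graded piece of $\ker N$ and of $\mathrm{coker}\,N$.*

(c) *The integer $\dim O_x-\ell(x)$ is independent of $x$.*

*Proof.* Write $j\prec j'$ if $j<j'$, $x(j)<x(j')$ and $a_{j'}\le b_{x(j)}$. In the standard basis $e_{j,h}$ of $\tilde{\mathfrak m}_x$, the operators of degree $1$ commuting with $A$ are
$$Be_{j,h}=\sum_{j\prec j'}\beta_{j'j}\,e_{j',h+1},$$
where the $\beta_{j'j}$ are arbitrary and undefined basis vectors are zero. In particular $B^s=0$.

A monomial in $A,B$ from one marked degree to another is therefore zero or a monomial in $A^{2s}$ and $AB$. So a subobject $W'$ generates an $(A,B)$-stable subspace with marked part $W'$. The other inclusion in (a) is clear.

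A nonzero map $[a,b]\to[a',b']$ exists exactly when $a\le a'\le b\le b'$, and it is unique up to a scalar. By minimality of $w$, the endomorphisms $AB|_W$ of $\mathfrak m_w$ thus form the sum of the radical of $\mathrm{End}(\mathfrak m_w)$ and the strictly triangular matrices in each simple factor. Every nilpotent endomorphism is conjugate into this space. Segments with the same left endpoint, or the same right endpoint, are totally ordered by $\prec$. This proves (b).

Finally, the codimension of $O_x$ is the number of pairs $j\prec j'$, namely $\binom s2-\ell(x)-\#\{(j,j'):a_{j'}>b_j\}$. ∎

### 2.4. Jacquet modules and the refined Emerton condition

Consider the complex Weil–Deligne representation with constituents $\mathbf 1(h)$ and segments $\tilde{\mathfrak m}_w$. Let $\Pi^{\rm unit}$ be the irreducible representation of $\mathrm{GL}_{\tilde n}(L)$ attached to it by the unitarily normalized local Langlands correspondence. Let $\Pi$ be the representation induced from generalized Steinberg representations of which $\Pi^{\rm unit}$ is the Langlands quotient.

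Take the normalized Jacquet module of either representation for the upper triangular Borel subgroup. Let $X_a$ be the action of $\mathrm{diag}(1,\dots,\varpi_L,\dots,1)$, with the uniformizer in position $a$. For a word $\mathbf h=(h_1,\dots,h_{\tilde n})$, let $\mathcal J_{\mathbf h}$ be the generalized eigenspace where each $X_a$ has eigenvalue $q^{h_a}$. For example, a single segment $[a,b]$ gives the word $(a,\dots,b)$. The operators $y_a=\log(q^{-h_a}X_a)$ on $\mathcal J_{\mathbf h}$ commute and are nilpotent.

Given a prefix $(h_1,\dots,h_g)$, let $e_c$ be the number of its letters equal to $2sc$. Form a list $\mathbf y$ by taking each $y_a$ with $a\le g$ and $h_a=2sc$, repeated $n_c$ times. This list has length $k=\sum n_ce_c$.

**Definition 2.3.** The representation satisfies the *refined Emerton condition* if, for every word $\mathbf h$, every prefix, and all partitions $\lambda_\sigma$ in the $k\times(n-k)$ rectangle,
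$$\prod_\sigma s_{\lambda_\sigma}(\mathbf y)\ne0\ \text{ on }\mathcal J_{\mathbf h}\quad\Longrightarrow\quad\sum_\sigma\sum_{j\in J(\lambda_\sigma)}i_{j,\sigma}\le\sum_ce_ct_c .$$

We recall the geometric description of these modules. Let $\mathfrak B=\prod_h\mathrm{Fl}(\tilde W_h)$. A word $\mathbf h$ identifies $\mathfrak B$ with the variety of full graded flags $\phi$ of $\tilde W$ with $\phi_a/\phi_{a-1}$ in degree $h_a$. Let $Y_{\mathbf h}\subset E\times\mathfrak B$ be the smooth variety where $A$ preserves $\phi$. Let $\pi_{\mathbf h}:Y_{\mathbf h}\to E$ be the projection, and put $\mathcal S_{\mathbf h}=\pi_{\mathbf h*}\mathbb C$.

The complex $\mathcal S_{\mathbf h}$ is semisimple. The multiplicity space $\mathbb L_{\mathbf h}$ of $\mathrm{IC}_w$ in it is an $H^*(\mathfrak B)$-module. A homogeneous class $\gamma$ acts nontrivially on $\mathbb L_{\mathbf h}$ exactly when some composite
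$$\mathrm{IC}_w\to\mathcal S_{\mathbf h}\xrightarrow{\ \gamma\ }\mathcal S_{\mathbf h}\to\mathrm{IC}_w$$
of total degree zero is nonzero. Here and below we suppress shifts.

**Theorem 2.4** (Kazhdan–Lusztig, Ginzburg; [KL], [CG, §§8.1, 8.6], see also [Sol, §5]). *The intersection complex of every orbit in $E$ occurs in some $\mathcal S_{\mathbf h}$. For $A\in O_w$, there are isomorphisms*
$$\mathcal J_{\mathbf h}(\Pi)\simeq H_*(\pi_{\mathbf h}^{-1}(A)),\qquad \mathcal J_{\mathbf h}(\Pi^{\rm unit})\simeq\mathbb L_{\mathbf h},$$
*under which $y_a$ acts as $c_1(\phi_a/\phi_{a-1})$.*

Other conventions introduce a dual or a common sign. Neither affects the vanishing of a homogeneous polynomial in the $y_a$.

A prefix defines a map $\mathfrak B\to\mathrm{Gr}(k,V)$, through the marked part of $\phi_g$. Thus $s_\lambda(\mathbf y)$ acts, up to sign, as the pull-back of $[\Omega_\lambda]$.

### 2.5. The polytopes

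Let $D_0$ be a common denominator of the $t_c$. Choose rational numbers $\eta_{j,\sigma}$ such that:

- they are strictly increasing in $j$ and have sum zero;
- all but one of them are negative;
- $\sum|\eta_{j,\sigma}|<1/D_0$.

Put $\mu_{j,\sigma}=i_{j,\sigma}+\eta_{j,\sigma}$. The theorem holds for every such choice.

Fix $x\le w$. Label the coordinates of $\mathbb R^n$, in any order, by the triples $(j,c,\alpha)$ with $a_j\le c\le b_{x(j)}$ and $1\le\alpha\le n_c$. The weight of a real Gelfand–Tsetlin pattern is the vector of successive differences of its row sums. For a tuple of patterns with top rows $(\mu_{j,\sigma})_j$, let $\gamma_{j,c}$ be the sum, over $\sigma$ and $\alpha$, of the $(j,c,\alpha)$-coordinates of their weights.

Define $\Delta_x$ to be the polytope of tuples such that, for all $j$ and all $a_j\le b\le b_{x(j)}$,
$$\sum_{c=a_j}^{b}(\gamma_{j,c}-t_c)\le0,\qquad\text{with equality for }b=b_{x(j)}.$$
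Put $\delta=m\binom n2-s+1$. The volume in (iii\*) is the $\delta$-dimensional lattice volume
$$\mathrm{vol}(\Delta_x)=\lim M^{-\delta}\,\#\{\text{integral points of }M\Delta_x\},$$
where $M\to\infty$ through sufficiently divisible integers.

### 2.6. Examples

**Examples 2.5.** (1) Suppose that no two segments satisfy $a<a'\le b'<b$, so that $w=1$. A generic $u$ is then regular nilpotent on every $W_c$. There are finitely many subobjects, and generic flags are transverse to all of them. So (ii)⇔(iii) in all weights.

(2) Take $L=\mathbb Q_p$, characters $\tau_c$ with $t_c=c$, and the segments $[-1,1]$ and $[0,0]$. This is a twist of [Hu, Exemples 4.1(3)], and necessarily $u=0$. The subobjects $W_{-1}\oplus(\text{a line in }W_0)$ form a projective line, which meets every Schubert divisor. The other subobjects are isolated. So (ii) says
$$i_1\le-1,\qquad i_1+i_3\le-1,\qquad i_1+i_2+i_3\le-1 .$$
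For every $a\ge1$, the weights $(-a,-a,a,a)$ satisfy (iii) but not (ii).

(3) Take characters with $t_c=mc$ and the segments $[-j,j]$ for $0\le j<s$. Again $u=0$. Let $\alpha_\sigma\in\mathbb Z^s$ have total sum zero, with $\sum_\sigma\min\alpha_\sigma\ge-m$ and $\sum_\sigma\max\alpha_\sigma\le m$.

For $c\neq0$, choose integers $\beta_{c,\sigma}$, nondecreasing in $c$, with $\sum_\sigma\beta_{c,\sigma}=mc$ and $\beta_{-1,\sigma}\le\alpha_\sigma\le\beta_{1,\sigma}$. Use as weights the entries of $\alpha_\sigma$, together with the $\beta_{c,\sigma}$ repeated $\dim W_c$ times.

For generic flags, every $W_{\le c}$ has $\theta=0$. So (ii) reduces to the semistability of $W_0=\mathbb C^s$ with generic filtrations of types $\alpha_\sigma$. By [Kl], this holds exactly when there are Hermitian matrices with spectra $\alpha_\sigma$ and sum zero. Taking $m$ large and all but three $\alpha_\sigma$ zero gives every integral instance of Horn's problem.

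## 3. Proof of (ii)⇔(iv\*)

### 3.1. A quiver

Adding a constant $C$ to all weights and $mn_cC$ to $t_c$ does not change $\theta$. So assume that all weights are nonnegative, and put $i_{0,\sigma}=0$.

Let $Q$ be the quiver obtained from the arrows $h\to h-1$ by adding, for each $\sigma$, a *leg*
$$(\sigma,n)\to\dots\to(\sigma,1)$$
and $n_c$ arrows $(\sigma,1)\to2sc$ for each $c$. Put a space $U_{\sigma,j}$ of dimension $n+1-j$ at $(\sigma,j)$.

Call the resulting dimension vector $\mathbf d$. Its representation space is $E\times E'$, where $E'$ parametrizes the chains $U_{\sigma,n}\to\dots\to U_{\sigma,1}\to V$. A generic $\xi\in E'$ consists of injections and defines $F(\xi)\in\mathfrak F$.

For a dimension vector $\mathbf e$ of $Q$, put
$$\theta(\mathbf e)=\sum_{\sigma,j}(i_{j,\sigma}-i_{j-1,\sigma})\,\mathbf e_{\sigma,j}-\sum_ct_c\,\mathbf e_{2sc}.$$
Then $\theta(\mathbf d)=0$. If $\mathbf e_{2sc}=e_c$ and $\mathbf e_{\sigma,j}\le d_j(\lambda_\sigma)$ for all indices, then
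$$\theta(\mathbf e)\le\theta(e,\lambda),\quad\text{with equality if all }\mathbf e_{\sigma,j}=d_j(\lambda_\sigma).\tag{3}$$

Let $\Lambda_{\mathbf e}$ be Lusztig's variety of nilpotent modules of dimension $\mathbf e$ over the preprojective algebra of $Q$. Define semistability using the slope $\theta/\dim$. Call a component *semistable* if it contains a semistable point, and *unstable* otherwise.

Each orbit $O\subset E$ gives a component $Z_O=\overline{T^*_OE}\times E'$ of $\Lambda_{\mathbf d}$. By Lemma 2.2(a) and (3), for $(A,B)\in T^*_{O_x}E$ and injective $\xi$,
$$(A,B,\xi)\text{ is semistable}\iff(\psi(A,B),F(\xi))\text{ is semistable}.\tag{4}$$
By Lemmas 2.1 and 2.2(b), **condition (ii) holds if and only if $Z_{O_w}$ is semistable.**

### 3.2. Semistable components and perverse sheaves

For a word $\mathbf v$ of content $\mathbf d$ in the vertices of $Q$, define the complex $\mathcal S_{\mathbf v}$ on $E\times E'$ as in §2.4. Let $\mathcal P$ be the set of simple perverse sheaves occurring in these complexes. Let $\mathfrak n$ be the positive part of the Kac–Moody algebra of $Q$. We use the following facts.

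- **(A)** The variety $\Lambda_{\mathbf e}$ is pure, of the same dimension as the representation space of $Q$ in dimension $\mathbf e$ [Lu, Theorem 12.3]. It has $\dim U(\mathfrak n)_{\mathbf e}$ components [KS].
- **(B)** The singular support of $\mathcal S_{\mathbf v}$ consists of points of $\Lambda_{\mathbf d}$ having a composition series of type $\mathbf v$ [Lu, §13].
- **(C)** There is a linear isomorphism $U(\mathfrak n)_{\mathbf d}\simeq\mathbb Q\mathcal P$ sending the monomial of type $\mathbf v$ to $\pm[\mathcal S_{\mathbf v}]$. The characteristic cycle is an isomorphism $\mathrm{CC}:\mathbb Q\mathcal P\to\mathbb Q\,\mathrm{Irr}\,\Lambda_{\mathbf d}$ ([Lu]; [Hc, Theorems 1.1 and 1.4]).

Write $\mathfrak n=\mathfrak n_+\oplus\mathfrak n_0\oplus\mathfrak n_-$ according to the sign of $\theta$ on the roots.

**Lemma 3.1.** *The variety $\Lambda_{\mathbf d}$ has $\dim U(\mathfrak n_0)_{\mathbf d}$ semistable components.*

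*Proof.* Let $x',x''$ be nilpotent modules of dimensions $\mathbf e,\mathbf f$. The block triangular modules with submodule $x'$ and quotient $x''$ form the kernel of a linear map
$$\bigoplus_{a\to b}\mathrm{Hom}(x''_a,x'_b)\longrightarrow\bigoplus_a\mathrm{Hom}(x''_a,x'_a),$$
where the first sum runs over the doubled quiver. The kernel of the transpose is $\mathrm{Hom}(x',x'')$. It vanishes if $x'$ is semistable and its slope exceeds all slopes of $x''$.

So, for a fixed first step of the Harder–Narasimhan flag, a Harder–Narasimhan stratum is a vector bundle over the product of two shorter strata. The rank is $\sum_{a\to b}\mathbf f_a\mathbf e_b-\sum_a\mathbf e_a\mathbf f_a$. Varying the first step adds $\sum_a\mathbf e_a\mathbf f_a$ to the dimension. By (A) and induction, every nonempty stratum is pure of full dimension, and its components correspond to tuples of semistable components.

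Hence $\sum_{\mathbf e}|\mathrm{Irr}\,\Lambda_{\mathbf e}|\,T^{\mathbf e}$ is the product, over all slopes, of the generating series of semistable components of that slope. By (A) and the Poincaré–Birkhoff–Witt theorem, it is also the product of the characters of the enveloping algebras of the slope subalgebras of $\mathfrak n$. Taking logarithms identifies the factors slope by slope. ∎

Call a word *destabilizing* if one of its prefixes has $\theta>0$. For an orbit $O\subset E$, let $\mathcal I_O$ be the perverse pull-back of $\mathrm{IC}(\overline O)$ to $E\times E'$.

We have $\mathcal I_O\in\mathcal P$. Indeed, append to a word $\mathbf h$ the leg letters, in order of increasing $j$. The resulting flags impose no condition on $E'$, so Theorem 2.4 applies.

**Proposition 3.2.** *The following are equivalent:*

(a) *$Z_O$ is unstable;*

(b) *$\mathcal I_O$ occurs in $\mathcal S_{\mathbf v}$ for some destabilizing $\mathbf v$;*

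(c) *every component of the singular support of $\mathcal I_O$ is unstable.*

*Proof.* Fact (B) gives (b)⇒(c), and (c)⇒(a) is clear.

Let $\mathcal P^+\subset\mathcal P$ be the set of sheaves occurring for destabilizing words. Let $R$ be the span of the unstable components. By (B) and (C), CC embeds $\mathbb Q\mathcal P^+$ in $R$.

Since $\theta(\mathbf d)=0$, the Poincaré–Birkhoff–Witt theorem gives
$$U(\mathfrak n)_{\mathbf d}=U(\mathfrak n_0)_{\mathbf d}\oplus(\mathfrak n_+U(\mathfrak n))_{\mathbf d}.$$
The second summand lies in the span of the destabilizing monomials, hence in $\mathbb Q\mathcal P^+$. Its dimension is $\dim R$ by Lemma 3.1. Therefore $\mathrm{CC}(\mathbb Q\mathcal P^+)=R$.

The cycles $\mathrm{CC}(\mathcal I_{O'})$ are unitriangular combinations of the $[Z_{O'}]$. So $\mathrm{CC}^{-1}[Z_O]$ contains $\mathcal I_O$ with coefficient $1$. If $Z_O$ is unstable, this element lies in $\mathbb Q\mathcal P^+$, and so $\mathcal I_O\in\mathcal P^+$. ∎

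### 3.3. An Euler class

Let $\mathbf v$ be a word, and let $\mathbf h$ be obtained by deleting its leg letters. Put $\mathfrak B'=\prod\mathrm{Fl}(U_{\sigma,j})$. Over $\mathfrak B\times\mathfrak B'$, the $\xi\in E'$ preserving the flag of type $\mathbf v$ form a subbundle $\mathcal V_{\mathbf v}$ of the trivial bundle $E'$. Let $\mathrm{eu}_{\mathbf v}$ be the top Chern class of $E'/\mathcal V_{\mathbf v}$.

**Lemma 3.3.** *The sheaf $\mathcal I_{O_w}$ occurs in $\mathcal S_{\mathbf v}$ if and only if $\mathrm{eu}_{\mathbf v}$ acts nontrivially on $\mathbb L_{\mathbf h}\otimes H^*(\mathfrak B')$.*

*Proof.* Let $\mathrm{pr}:E\times E'\to E$ be the projection, and put $\mathcal A=\mathrm{pr}^*(\mathcal S_{\mathbf h}\otimes H^*(\mathfrak B'))$. The variety defining $\mathcal S_{\mathbf v}$ is the subbundle $\mathcal V_{\mathbf v}$ of $Y_{\mathbf h}\times\mathfrak B'\times E'$. Restriction and the Gysin map give morphisms
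$$\mathcal A\xrightarrow{\rho}\mathcal S_{\mathbf v}\xrightarrow{\rho'}\mathcal A,\qquad\rho'\rho=\mathrm{eu}_{\mathbf v}.$$

Both varieties are vector bundles over $Y_{\mathbf h}\times\mathfrak B'$, so $\mathrm{pr}_*\rho$ and $\mathrm{pr}_!\rho'$ are isomorphisms. By adjunction, every map $\mathcal I_{O_w}\to\mathcal S_{\mathbf v}$ factors through $\rho$, and every map $\mathcal S_{\mathbf v}\to\mathcal I_{O_w}$ factors through $\rho'$.

Thus $\mathcal I_{O_w}$ is a summand exactly when some degree zero composite $\mathcal I_{O_w}\to\mathcal A\xrightarrow{\mathrm{eu}_{\mathbf v}}\mathcal A\to\mathcal I_{O_w}$ is nonzero. Since $\mathrm{pr}^*$ is fully faithful, this is the stated condition. ∎

Now take a prefix of $\mathbf v$, of content $\mathbf e$, and put $e_c=\mathbf e_{2sc}$. Let $\Gamma_\sigma=\prod_j\mathrm{Gr}(\mathbf e_{\sigma,j},U_{\sigma,j})$, with tautological bundles $S_j$. On $\mathrm{Gr}(k,V)\times\Gamma_\sigma$, let $\epsilon_\sigma$ be the top Chern class of
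$$\mathrm{Hom}(S_1,V/V')\oplus\bigoplus_{j\ge2}\mathrm{Hom}(S_j,U_{\sigma,j-1}/S_{j-1}).\tag{5}$$
The sum over $\sigma$ of the pull-backs of these bundles is a quotient of $E'/\mathcal V_{\mathbf v}$. Hence $\prod\epsilon_\sigma$ divides $\mathrm{eu}_{\mathbf v}$.

**Lemma 3.4.** *Write $\epsilon_\sigma=\sum_\lambda[\Omega_\lambda]\otimes g_\lambda$. If $g_\lambda\ne0$, then $d_j(\lambda)\ge\mathbf e_{\sigma,j}$ for all $j$. If $d_j(\lambda)=\mathbf e_{\sigma,j}$ for all $j$, then $g_\lambda\neq0$.*

*Proof.* The bundle (5) is generated by the sections coming from $E'$. For generic $\xi$, the zero locus therefore represents $\epsilon_\sigma$. It consists of the chains $S_n\subset\dots\subset S_1\subset V'$ with $S_j\subset F^j_\sigma(\xi)$.

Its image in $\mathrm{Gr}(k,V)$ lies in the closed union of Schubert cells where $\dim V'\cap F^j_\sigma\ge\mathbf e_{\sigma,j}$ for all $j$. This gives the first assertion. In the equality case, the zero locus is an iterated projective bundle mapping birationally onto $\Omega_\lambda$. So $\int_{\Gamma_\sigma}g_\lambda=1$. ∎

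### 3.4. The proof

Suppose that (ii) fails. By Proposition 3.2 and Lemma 3.3, some $\mathrm{eu}_{\mathbf v}$ acts nontrivially, where $\mathbf v$ has a prefix with $\theta(\mathbf e)>0$. Then $\prod\epsilon_\sigma$ acts nontrivially too.

By Lemma 3.4, some product $\prod[\Omega_{\lambda_\sigma}]$ with $d_j(\lambda_\sigma)\ge\mathbf e_{\sigma,j}$ acts nontrivially on $\mathbb L_{\mathbf h}$. By (3), $\theta(e,\lambda)>0$. So (iv\*) fails.

Conversely, suppose that (iv\*) fails for the word $\mathbf h=\mathbf h'\mathbf h''$, the prefix $\mathbf h'$ and the tuple $\lambda$. Let $\mathbf l'$ contain the letter $(\sigma,j)$ exactly $d_j(\lambda_\sigma)$ times, and let $\mathbf l''$ contain the remaining leg letters. Arrange each in order of increasing $j$. By (3), the word $\mathbf v=\mathbf h'\mathbf l'\mathbf h''\mathbf l''$ is destabilizing.

With this order, $\xi$ preserves the whole flag as soon as it preserves the step $\mathbf h'\mathbf l'$. Hence $\mathrm{eu}_{\mathbf v}=\prod\epsilon_\sigma$. The pull-back $H^*(\prod\Gamma_\sigma)\to H^*(\mathfrak B')$ is injective, so integration over $\prod\Gamma_\sigma$ extends to a linear form on $H^*(\mathfrak B')$.

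By the proof of Lemma 3.4, this form sends $\mathrm{eu}_{\mathbf v}$ to $\prod[\Omega_{\lambda_\sigma}]$, which acts nontrivially on $\mathbb L_{\mathbf h}$. So $\mathrm{eu}_{\mathbf v}$ acts nontrivially on $\mathbb L_{\mathbf h}\otimes1$. Lemma 3.3 and Proposition 3.2 show that (ii) fails.

It remains to treat semisimple Frobenius. Fix $A\in O_w$ and a generic $F$. The subobjects of $(N,0)$ are the marked parts of the steps of the flags in the projective varieties $\pi_{\mathbf h}^{-1}(A)$.

By Kleiman's transversality theorem, the preimage of $\bigcap\Omega_{\lambda_\sigma}(F_\sigma)$ in each component of $\pi_{\mathbf h}^{-1}(A)$ is empty or has the expected codimension. A nonzero effective cycle on a projective variety has nonzero homology class. So this preimage is nonempty exactly when $\prod[\Omega_{\lambda_\sigma}]$ acts nontrivially on $H_*(\pi_{\mathbf h}^{-1}(A))$. Lemma 2.1 and Theorem 2.4 now give the last assertion of Theorem 1.1. ∎

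## 4. Proof of (ii)⇔(iii\*)

### 4.1. Perturbation of the weights

Define $\theta_\mu$ and $\mu$-semistability using $\mu$ in place of $i$. Since $\theta$ takes values in $\frac1{D_0}\mathbb Z$, the number $\theta_\mu(e,\lambda)$ has the sign of $\theta(e,\lambda)$ whenever the latter is nonzero. No proper nonempty subfamily of $\eta$ has sum zero. Therefore
$$\theta_\mu(e,\lambda)\ne0\qquad(0<k<n).\tag{6}$$

Let $X_y\subset\mathfrak E$ be the closure of $\psi(T^*_{O_y}E)$.

**Lemma 4.1.** *Condition (ii) holds if and only if $X_w\times\mathfrak F$ has a $\mu$-semistable point.*

*Proof.* A $\mu$-semistable point is semistable. For the converse, take a generic point $(N,u,F)$. It suffices to show that every proper nonzero subobject satisfies
$$\frac{\dim V'\cap F^j_\sigma}{k}\le\frac{\dim F^j_\sigma}{n}\qquad\text{for all }j,\sigma.\tag{7}$$
Indeed, summation by parts then gives $\theta_\mu\le\theta$ on it.

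By Lemma 2.2(b), $W$ is generated under $N,u$ by one vector $v_c$ in each degree. Consider the quotients $W''$ of a given dimension vector, equipped with a graded basis. Such a quotient is determined by the matrices of $N,u$ and the images of the $v_c$.

By (2), these data vary in dimension at most $\dim\prod\mathrm{GL}(W''_c)-1+\dim W''$. Forgetting the basis, the family of subobjects has dimension at most $\dim W''-1\le n-k-1$. Dually, its dimension is at most $k-1$. By Kleiman's theorem, every Schubert position that occurs therefore satisfies
$$\sum_\sigma|\lambda_\sigma|\le\min(k,n-k)-1.$$

Put $a=\dim V'\cap F^j_\sigma$ and $b=\mathrm{codim}(V'+F^j_\sigma)$, so that $ab\le|\lambda_\sigma|$. If (7) fails, then $a/k+b/(n-k)>1$. This forces $a,b\ge1$ and
$$\min(k,n-k)<a+b\le ab+1\le\min(k,n-k),$$
which is absurd. ∎

### 4.2. Degrees

Equip $\mathfrak E\times\mathfrak F$ with the ample $G$-linearized $\mathbb Q$-line bundle
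$$\mathcal L=\bigotimes_{\sigma,j}(F^j_\sigma/F^{j+1}_\sigma)^{-\mu_{j,\sigma}}\otimes\bigotimes_c(\det W_c)^{t_c}.$$
By the Hilbert–Mumford criterion, as in [Ki] and [Kl], its semistable points are the $\mu$-semistable ones. By (6) they are stable, so $G/\mathbb C^\times$ acts freely on them. The quotient is projective over $\mathfrak E/\!/G$, the space of characteristic polynomials of the $u|_{W_c}$.

Let $X\subset\mathfrak E$ be a closed irreducible $G$-stable subvariety of dimension $\dim G-s$, on which these polynomials are constant. Then $(X\times\mathfrak F)^{\rm ss}/G$ is empty or projective of dimension $\delta$. Let $\deg X$ be its degree with respect to $\mathcal L$, and extend $\deg$ linearly to cycles.

We have $\deg X\ge0$, with strict inequality exactly when $X\times\mathfrak F$ has a $\mu$-semistable point. The degree is preserved under specialization, because the quotient map is a principal bundle and the resulting families of quotients are projective.

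Fix $x\le w$ and distinct numbers $z_1,\dots,z_s$. For $\hbar\ne0$, let $X_x^\hbar$ be the closure of the orbit of $(N,u)$, where $N$ has type $\mathfrak m_x$ and $u$ acts by $\hbar z_j$ on the $j$-th segment.

**Lemma 4.2.** $\deg X_x^\hbar=\delta!\,\mathrm{vol}(\Delta_x)$.

*Proof.* The centralizer of $u$ is a maximal torus $T$ of $G$, with basic characters $\chi_{j,c}$. We have $X_x^\hbar=G\times^TR_x$, where $R_x$ is the vector space of all $N$ commuting with $u$. Its dimension is $\dim G-s$. The degree $M$ part of the invariant ring defining the quotient is
$$\big(\mathbb C[R_x]\otimes H^0(\mathfrak F,\mathcal L^M)\big)^T.$$

By the Borel–Weil theorem, $H^0(\mathfrak F,\mathcal L^M)$ has a basis indexed by tuples of integral Gelfand–Tsetlin patterns with top rows $M\mu$. The weight of such a tuple is $\sum(Mt_c-\gamma_{j,c})\chi_{j,c}$.

The algebra $\mathbb C[R_x]$ is polynomial, on generators of linearly independent weights $\chi_{j,c}-\chi_{j,c-1}$, for $a_j<c\le b_{x(j)}$. So a tuple contributes one invariant if it lies in $M\Delta_x$, and none otherwise. Comparing leading terms of Hilbert functions proves the lemma. ∎

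### 4.3. A degeneration

Let $\mathfrak E^\circ\subset\mathfrak E$ be the locus where each component of $N$ has the same rank as in $\mathfrak m_w$.

Between consecutive marked degrees, an element of $E^\circ$ is a chain of surjections followed by a chain of injections. Thus $G_0$ acts freely on $E^\circ$. The quotient parametrizes the maps $N$ with these ranks, together with full flags in the graded pieces of $\ker N$ and $\mathrm{coker}\,N$.

Let $C_x$ be the characteristic cycle on $E^\circ$ of $\mathbb C_{O_x}[\dim O_x]$, extended by zero.

**Lemma 4.3.** *For suitable distinct $z_j$, the limit cycle of $X_x^\hbar$ as $\hbar\to0$ is the closure of $\psi_*(C_x/G_0)$.*

*Proof.* *Step 1: an equation for the boundary.* Locally on $E^\circ$, choose a minimal projective resolution
$$0\to\bigoplus_jP(\tilde a_j-1)\xrightarrow{g}\bigoplus_jP(\tilde b_j)\to(\tilde W,A)\to0,$$
where $P(h)$ is the projective representation with top in degree $h$. The matrix $g\in\mathrm{GL}_s$ is defined up to multiplication on both sides by lower triangular matrices. It lies in the Bruhat cell of $y$ exactly when $A\in O_y$.

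Consider the product over $j$ of the minors of $g$ with columns $\{j,\dots,s\}$ and rows $x\{j,\dots,s\}$. On the closure of the cell of $x$, it is semi-invariant on both sides, and it vanishes exactly off the cell.

It therefore defines, on $\overline O_x\cap E^\circ$, an invariant section of a product of powers of the kernel and cokernel lines of $A$. Each such line is a ratio of two consecutive $\det\tilde W_h$. So we obtain a semi-invariant *function* $f$ on $\overline O_x\cap E^\circ$, vanishing exactly off $O_x$.

Write its character as $\prod\det_h^{\zeta_h}$. Put $\kappa_h=\sum_{h'>h}\zeta_{h'}$ and $z_j=\kappa_{\tilde b_{x(j)}}$.

A character belongs to a unit on $O_x$ exactly when it is trivial on the stabilizer, that is, when $\kappa_{\tilde a_j-1}=\kappa_{\tilde b_{x(j)}}$ for all $j$. These $2s$ indices are distinct, so some unit $f'$ has distinct $z_j$. Replacing $f$ by $f^Mf'$ with $M$ large, we may assume that the $z_j$ are distinct.

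*Step 2: the twisted conormal bundle.* Ginzburg's open embedding theorem [Gi, Theorem 3.2] states that the characteristic cycle of the extension of a sheaf across $f=0$ is $\lim_{\hbar\to0}(\mathrm{CC}+\hbar\,d\log f)$. The $!$- and $*$-extensions have the same cycle. Applying it locally on $E^\circ$ gives $C_x=\lim\Lambda^\hbar$, where
$$\Lambda^\hbar=T^*_{O_x}E+\hbar\,d\log f=\{(A,B):A\in O_x,\ AB-BA=\hbar\zeta\}.$$

On the variety $\mathcal T=\{(A,B,\hbar):A\in E^\circ,\ AB-BA=\hbar\zeta\}$, the operator $\tilde u=AB+\hbar\kappa$ commutes with $A$. Extend $\psi$ to
$$\mathcal T/G_0\to\mathfrak E^\circ\times\mathbb A^1,\qquad(A,B,\hbar)\mapsto\big((A^{2s},\tilde u)|_W,\hbar\big).$$

This map is proper. Indeed, $B\mapsto(AB,BA)$ is an injective map of vector bundles over $E^\circ$. So $\mathcal T/G_0$ is closed in the variety of commuting triples $(N,u,\hbar)$ equipped with $u$-stable flags in $\ker N$ and $\mathrm{coker}\,N$.

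For $\hbar\ne0$ and a point of $\Lambda^\hbar$, the operator $\tilde u$ acts on the $s$ cokernel lines by the distinct scalars $\hbar z_j$. Its generalized eigenspaces therefore split $\tilde W$ into the segments of $\tilde{\mathfrak m}_x$, and it is scalar on each. Hence $\Lambda^\hbar/G_0$ maps isomorphically onto the dense orbit of $X_x^\hbar$.

Specialization commutes with proper push-forward. This proves the lemma over $\mathfrak E^\circ$.

*Step 3: there are no further components.* The limit of $X_x^\hbar$ is pure of dimension $\dim G-s$ and consists of commuting pairs with $u$ nilpotent. Outside $\mathfrak E^\circ$ the rank of $N$ drops, so $N$ has more than $s$ segments. By (2), no component lies there. ∎

### 4.4. The proof

By §2.3, we have on $E^\circ$
$$\mathrm{CC}(\mathrm{IC}_w)=\sum_{x\le w}(-1)^{\ell(w)-\ell(x)}P_{x,w}(1)\,C_x.$$
The left side is effective and contains the conormal variety of $O_w$ with multiplicity one. Divide by $G_0$, apply $\psi_*$, and take closures and degrees. Lemmas 4.2 and 4.3 give
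$$\delta!\sum_{x\le w}(-1)^{\ell(w)-\ell(x)}P_{x,w}(1)\,\mathrm{vol}(\Delta_x)=\sum_yc_y\deg X_y.\tag{8}$$

Here $y$ runs over the permutations for which $T^*_{O_y}E$ lies in the singular support of $\mathrm{IC}_w$ and $\dim X_y=\dim G-s$. All the $c_y$ are positive. By Lemma 2.2(b) and (2), $y=w$ occurs.

If (ii) holds, then $\deg X_w>0$ by Lemma 4.1, and (8) is positive.

If (ii) fails, then $Z_{O_w}$ is unstable. By Proposition 3.2, so is $Z_{O_y}$ for every $y$ in the sum. By (4) and openness, $X_y\times\mathfrak F$ has no semistable point, hence no $\mu$-semistable point. So every term on the right of (8) vanishes. This completes the proof of Theorem 1.1. ∎
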